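\documentclass[a4paper,oneside]{amsart}

\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}
\usepackage[left=3cm,right=3cm,top=25mm,bottom=25mm]{geometry}

\title[To reorient is as easy as to read]{To reorient is as easy as to read:\\ optimal on-line reorientation of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{property}[theorem]{Property}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\wkl}{\mathsf{WKL}_0}
\newcommand{\bca}{\Delta^0_0\text{-}\mathsf{CA}_0}
\newcommand{\imp}{\rightarrow}
\newcommand{\impe}{\mathrel{\rightarrow^{=}}}
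\newcommand{\new}{\rightsquigarrow}
\newcommand{\R}{\mathrel{R}}
\newcommand{\hd}{\mathrm{head}}
\newcommand{\last}{\mathrm{last}}
\newcommand{\first}{\mathrm{first}}

\begin{document}

\begin{abstract}
We show that a pseudo-transitive oriented graph can be transitively reoriented
on-line, spending on each new vertex time proportional to its degree and using
a linear number of memory words. Both bounds are optimal. We also define an
on-line transitive reorientation by a single first-order formula, and deduce
that Ghouila-Houri's reorientation theorem is provable from bounded
comprehension and bounded induction, without exponentiation.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{oriented graph}, or \emph{ograph}, is a set $V$ with an irreflexive
and asymmetric relation $\imp$. It is \emph{transitive} if $a\imp b\imp c$
implies $a\imp c$. It is \emph{pseudo-transitive} (or quasi-transitive) if
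$a\imp b\imp c$ implies that $a$ and $c$ are joined by an edge, in either
direction. A \emph{reorientation} of $\imp$ is obtained by keeping some edges
and reversing the others. The following result of Ghouila-Houri \cite{GH} is
the second half of his characterization of comparability graphs.

\begin{theorem}\label{thm:GH}
Each pseudo-transitive ograph admits a transitive reorientation.
\end{theorem}

A finite comparability graph with $n$ vertices and $m$ edges can be
transitively oriented in time $O(n+m)$ by the algorithm of McConnell and
Spinrad \cite{MS}; see \cite{CHS} for a recent account of this and other
methods. These algorithms need to see the whole graph. This cannot be avoided
when no orientation is given, since Hirst \cite{Hirst} proved that orienting
countable comparability graphs requires $\wkl$ (for reverse mathematics we
follow \cite{Simpson}).

Fiori-Carones and Marcone \cite{FM} discovered that Theorem \ref{thm:GH}
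behaves differently. They gave an on-line algorithm for it, whose output they
call the \emph{smart reorientation}, and concluded that the theorem is
computably true and provable in $\rca$. Their time bound is $O(n^2)$ for each
new vertex, hence $O(n^3)$ in total. Later Bazhenov, Fiori-Carones, Liu and
Melnikov \cite[Proposition 3.11]{BFLM} observed that the algorithm is primitive
recursive, and proved the theorem in the system $\mathsf{PRA}^2$. We know of no
other improvement of the result of \cite{FM}.

In this paper we determine the time and the memory needed for on-line
reorientation, and we remove recursion from the construction altogether. Let
$\bca$ be the fragment of second-order arithmetic consisting of the axioms for
the nonnegative part of a discretely ordered ring, together with induction and
comprehension for bounded formulas with set parameters. It does not prove that
exponentiation is total. It is contained in $\rca^*$ and, if sets are identified
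with their characteristic functions, in $\mathsf{PRA}^2$.

\begin{maintheorem}
\hfill
\begin{enumerate}
\item Pseudo-transitive ographs can be transitively reoriented by a
  deterministic on-line algorithm which handles a vertex with $d$ earlier
  neighbors in worst-case time $O(1+d)$, and which uses $O(n\log n)$ bits of
  memory for the first $n$ vertices. In particular its total time is $O(n+m)$.
  Its output is the smart reorientation.
\item Every deterministic on-line algorithm for this problem needs
  $\Omega(n\log n)$ bits of memory.
\item There is a first-order formula $\chi(a,b)$ in the language
  $\{\imp,<\}$, with all quantifiers bounded by $\max(a,b)$, which defines a
  transitive reorientation of every pseudo-transitive ograph on a subset of
  $\nat$.
\item $\bca$ proves that every countable pseudo-transitive ograph has a
  transitive reorientation.
\end{enumerate}
\end{maintheorem}

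Our model of on-line computation is the following. The vertices $0,1,2,\dots$
arrive in order. At step $x$ the algorithm receives the list of the edges
between $x$ and earlier vertices, with their directions. It must then output a
new direction for each of them, which is final. Pseudo-transitivity of the input
is promised, not tested. Past inputs and outputs are available only if the
algorithm has stored them. Time is measured on a random access machine with
words of $O(\log n)$ bits.

Thus the time in (1) is, up to a constant factor, the time needed to write the
answer, and by (2) the memory is optimal too. Item (3) gives a second on-line
rule, because the direction of an edge does not depend on later vertices. By the
standard translation of first-order formulas \cite{Immerman}, this rule is
computed by uniform circuits of constant depth and polynomial size, and in
logarithmic space if the input can be reread. No such circuits can orient
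comparability graphs (Remark \ref{rem:parity}). The reorientations in (1) and
(3) are different in general, and we do not know whether one reorientation can
have both properties.

Several ingredients come from earlier work. On tournaments the construction
behind (1) is quicksort, which was applied to tournaments in \cite{MM} and
\cite{ACN}. The notion of laziness is from \cite{FM}. The facts about triangles
and modules in Section \ref{sec:prelim}, and the use of substitution in Section
\ref{sec:formula}, go back to Ghouila-Houri \cite{GH} and Gallai \cite{Gallai};
see also \cite[Chapter 5]{Golumbic}. Hell and Huang \cite{HH} used a
lexicographic rule, different from ours, to orient comparability graphs
off-line.\smallskip

The paper is arranged as follows. Section \ref{sec:prelim} fixes the notation
and collects the basic facts. In Section \ref{sec:sort} we describe the smart
reorientation by a ternary tree, and in Section \ref{sec:algo} we use the tree
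to prove (1), and then prove (2). Sections \ref{sec:formula} and \ref{sec:weak},
which depend only on Section \ref{sec:prelim}, contain the proofs of (3) and
(4).

\section{Preliminaries}\label{sec:prelim}

From now on $(V,\imp)$ is a pseudo-transitive ograph with
$\emptyset\ne V\subseteq\nat$, and $<$ is the usual order of $\nat$.

\begin{notation}
Let $a,b,p\in V$.
\begin{itemize}
\item We write $a-b$ if $a$ and $b$ are adjacent, and $a\mid b$ if they are
  distinct and not adjacent.
\item We write $a\impe b$ if $a\imp b$ or $a=b$.
\item The \emph{sign} $s_p(a)$ is $-1$ if $a\imp p$, is $1$ if $p\imp a$, and
  is $0$ otherwise. In particular $s_p(p)=0$.
\item The vertex $p$ \emph{separates} $a$ and $b$ if $s_p(a)\ne s_p(b)$.
\item If $a-b$, then $\Delta(ab)=\Delta(ba)$ is the set of vertices which form
  a cyclic triangle with $a$ and $b$. So if $a\imp b$ we have
  $\Delta(ab)=\{p\mid b\imp p\imp a\}$.
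\end{itemize}
\end{notation}

Pseudo-transitivity says exactly that two vertices with signs $-1$ and $1$ with
respect to the same vertex are adjacent.

\begin{property}\label{basic}
\hfill
\begin{enumerate}
\item If $a\imp b$ and $s_p(a)>s_p(b)$, then $b\imp p\imp a$.
\item If $a\mid a'$ and $a-b-a'$, then $s_b(a)=s_b(a')$ and
  $\Delta(ab)=\Delta(a'b)$.
\end{enumerate}
\end{property}
\begin{proof}
(1) If $s_p(a)=1$ then $p\imp a\imp b$, so $p-b$ and $s_p(b)=-1$. If $s_p(a)=0$
then $a\imp b\imp p$, so $a-p$, a contradiction.

(2) The first equality is pseudo-transitivity. Suppose that $a\imp b$ and
$a'\imp b$, the other case being symmetric, and let $p\in\Delta(ab)$. From
$a'\imp b\imp p$ we get $a'-p$. Since $p\imp a$ and $a\mid a'$, this edge is
$p\imp a'$. Hence $p\in\Delta(a'b)$. The other inclusion follows by exchanging
$a$ and $a'$.
\end{proof}

\begin{definition}
A set $M\subseteq V$ is a \emph{module} if each vertex outside $M$ is adjacent
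to all or to none of the elements of $M$. It is \emph{homogeneous} if no vertex
outside $M$ separates two elements of $M$.
\end{definition}

Being a module depends only on the underlying undirected graph. An intersection
of modules is a module.

\begin{lemma}\label{delta}
For every edge $uv$ the set $\Delta(uv)$ is a module.
\end{lemma}
\begin{proof}
Suppose $p,p'\in\Delta(uv)$, $y-p$ and $y\mid p'$. Then $y\notin\{u,v\}$. One of
$u,v$ is an in-neighbor of $p$ and the other is an out-neighbor, so $y$ is
adjacent to one of them, say to $u$. By Property \ref{basic}(2) we have
$v\in\Delta(p'u)=\Delta(yu)$, that is, $y\in\Delta(uv)$.
\end{proof}

\begin{lemma}\label{homog}
If $H$ is a module and $a\in H$, then there is a homogeneous set $A\subseteq H$
which contains $a$ and every $a'\in H$ with $a'\mid a$.
\end{lemma}
\begin{proof}
Let $A$ be the connected component of $a$ in the graph $(H,\mid)$, and let
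$w\notin A$. If $w\in H$ then $w$ is adjacent to all of $A$, and otherwise it is
adjacent to all or to none of $A$. If it is adjacent to all of $A$, then $s_w$
is constant along the paths of $(A,\mid)$ by Property \ref{basic}(2).
\end{proof}

\section{Sorting the vertices}\label{sec:sort}

We run quicksort with the earliest vertex as pivot, sending the vertices not
adjacent to the pivot to a third, middle part.

\begin{definition}
If $X\subseteq V$ is nonempty, $p=\min X$ and $\varepsilon\in\{-1,0,1\}$, let
\[
X^\varepsilon=\{a\in X\setminus\{p\}\mid s_p(a)=\varepsilon\}.
\]
The \emph{cells} are defined inductively: $V$ is a cell, and if $X$ is a cell
then so is each nonempty $X^\varepsilon$.
\end{definition}

The cells containing a vertex $a$ form a chain. Their minima increase strictly
along the chain, so it is finite and ends with the unique cell $C(a)$ whose
minimum is $a$. We call $\min C(p)^\varepsilon$, when it exists, the
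\emph{$\varepsilon$-child} of $p$. This makes $V$ a ternary tree, in which
$C(p)$ is the subtree rooted at $p$.

Let $a\wedge b$ be the minimum of the smallest cell containing $a$ and $b$. If
$a-b$, then $p=a\wedge b$ separates $a$ and $b$. Indeed, either $p$ is one of
them, or they lie in different parts $C(p)^\varepsilon$. Therefore the next
definition gives a reorientation.

\begin{definition}\label{def:prec}
Let $a\prec b$ if $a-b$ and $s_p(a)<s_p(b)$, where $p=a\wedge b$.
\end{definition}

The cells of an initial segment of $V$ are the nonempty traces of the cells of
$V$. Hence later vertices do not affect the direction given to an edge.
Moreover, by Property \ref{basic}(1),
\begin{equation}\label{eq:rev}
\text{if $a\prec b$ and $b\imp a$, then $a\imp q\imp b$ for $q=a\wedge b$.}
\end{equation}

\begin{ex}\label{ex:triangle}
Take the cyclic triangle $1\imp0\imp2\imp1$, and add a vertex $3$ with
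$1\imp3\imp2$ and $3\mid0$. The $(-1)$-child, $0$-child and $1$-child of $0$ are
$1$, $3$ and $2$. Only the edge $2\imp1$ is reversed.
\end{ex}

\begin{theorem}\label{thm:trans}
The reorientation $\prec$ is transitive.
\end{theorem}
\begin{proof}
Suppose $a\prec b\prec c$. Let $X$ be the smallest cell containing $a$, $b$ and
$c$, let $p=\min X$, and write $s$ for $s_p$. If $p$ separates two elements
$u,v$ of $X$, then $u\wedge v=p$. Hence $s(a)\le s(b)\le s(c)$. If the three
signs were equal, then $p$ would not be one of the three vertices, since each of
them is adjacent to another. They would then lie in the same $X^\varepsilon$,
against the choice of $X$. So $s(a)<s(c)$ and $a\wedge c=p$, and it only remains
to prove $a-c$.

This is clear if $s(a)=-1$ and $s(c)=1$. Reversing all the edges of $\imp$
changes all signs, preserves the family of cells and reverses $\prec$. We may
thus assume that $s(a)=-1$ and $s(c)=0$. By Property \ref{basic}(1), every edge
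between a vertex of sign $-1$ and a vertex of sign $0$ is directed by $\imp$
towards the latter. There are two cases.
\begin{enumerate}[a.]
\item $s(b)=-1$. Then $b\imp c$, so we are done if $a\imp b$. Otherwise
  \eqref{eq:rev} gives $a\imp q\imp b$ with $q=a\wedge b\in X^{-1}$. From
  $q\imp b\imp c$ we get $q-c$, hence $q\imp c$. Now $a\imp q\imp c$ yields
  $a-c$.
\item $s(b)=0$. Then $a\imp b$, so we are done if $b\imp c$. Otherwise, note
  that $b,c\in X^0$, because they are adjacent and both have sign $0$. So
  \eqref{eq:rev} gives $b\imp q\imp c$ with $q=b\wedge c\in X^0$. From
  $a\imp b\imp q$ we get $a-q$, hence $a\imp q$. Again $a\imp q\imp c$ yields
  $a-c$.\qedhere
\end{enumerate}
\end{proof}

Following \cite{FM}, call a reorientation $R$ \emph{lazy} if, whenever $a\R b$
and $b\imp a$, there is $q<\min(a,b)$ with $a\imp q\imp b$ and $a\R q\R b$. It
is proved in \cite[Section 5]{FM} that the smart reorientation is transitive and
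lazy. The next theorem therefore identifies it with $\prec$.

\begin{theorem}\label{thm:unique}
The relation $\prec$ is the only lazy transitive reorientation of $\imp$.
\end{theorem}
\begin{proof}
In \eqref{eq:rev} we have $q<\min(a,b)$ and $a\wedge q=q\wedge b=q$, so
$a\prec q\prec b$. Thus $\prec$ is lazy.

Let $R$ be any lazy transitive reorientation. Say that $X$ is \emph{convex} if
$a,b\in X$ and $a\R c\R b$ imply $c\in X$. Suppose that $X$ is a convex cell and
$p=\min X$. If $R$ reversed an edge between $p$ and $X$, laziness and convexity
would give an element of $X$ smaller than $p$. So for $a\in X$ we have $a\R p$
exactly when $s_p(a)=-1$, and $p\R a$ exactly when $s_p(a)=1$. By transitivity,
$a\R b$ implies $s_p(a)\le s_p(b)$ for $a,b\in X$. It follows that $R$ agrees
with $\prec$ on the edges $ab$ with $a\wedge b=p$, and that each $X^\varepsilon$
is convex. Since $V$ is convex, by induction all cells are convex and $R$ equals
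$\prec$.
\end{proof}

\section{The Ternary Insertion Algorithm}\label{sec:algo}

In this section $V$ is an initial interval of $\nat$. A new vertex $x$ enters
the tree as a leaf. Its place is found by starting at the root and repeatedly
passing from $p$ to the $s_p(x)$-child of $p$. This path may contain many
vertices not adjacent to $x$, which we cannot afford to visit.

A \emph{row} is a maximal sequence $p_1<\dots<p_k$ in which each $p_{i+1}$ is
the $0$-child of $p_i$. The rows partition the vertices. The path of $x$ can
enter a row only at its first element, and it leaves the row at the least
neighbor of $x$ in it. If there is no such neighbor, $x$ is appended to the row.

For each vertex $v$ we store its children and the first element $\hd(v)$ of its
row. For the first element $h$ of a row we also store the last element
$\last(h)$, and a work field $\first(h)$ which equals $\infty$ between steps.

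\begin{definition}
The \emph{ternary insertion algorithm} starts with the single row consisting of
$0$. It handles each $x>0$ as follows.
\begin{enumerate}[\quad(1)]
\item For each earlier neighbor $v$ of $x$, record at $v$ the sign $s_v(x)$ and,
  provisionally, the direction given by $\imp$ to the edge $vx$. Replace
  $\first(\hd(v))$ by $v$ if $v$ is smaller.
\item Set $h=0$ and repeat the following until $x$ is placed.
  \begin{enumerate}[(a)]
  \item If $\first(h)=\infty$, make $x$ the $0$-child of $\last(h)$, and set
    $\hd(x)=h$ and $\last(h)=x$.
  \item Otherwise let $p=\first(h)$ and $\varepsilon=s_p(x)$. Traverse the
    subtree $C(p)^{-\varepsilon}$. For each $v$ in it, record the direction
    $v\prec x$ if $\varepsilon=1$, and $x\prec v$ if $\varepsilon=-1$. If $p$
    has an $\varepsilon$-child, let $h$ be that child. If not, make $x$ the
    $\varepsilon$-child of $p$ and start a new row with it.
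  \end{enumerate}
\item For each earlier neighbor $v$, output the recorded direction and reset
  $\first(\hd(v))$ to $\infty$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:algo}
The ternary insertion algorithm outputs $\prec$. It handles a vertex with $d$
earlier neighbors in time $O(1+d)$, and uses $O(n)$ words for the first $n$
vertices.
\end{theorem}
\begin{proof}
By the discussion above, step (2) places $x$ correctly, and the vertices $p$
used in (2b) are precisely the neighbors of $x$ on its path. If
$v\in C(p)^{-\varepsilon}$, then $v$ and $x$ have opposite nonzero signs with
respect to $p$. Hence $v-x$ and $v\wedge x=p$, and the direction recorded in
(2b) is the one of Definition \ref{def:prec}. Conversely, suppose that $\prec$
reverses an edge $vx$. By \eqref{eq:rev} the vertex $p=v\wedge x$ is a neighbor
of $x$ on its path, and $v\in C(p)^{-s_p(x)}$. So $v$ is visited in (2b), and
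the provisional direction is correct for all unvisited neighbors.

Steps (1) and (3) take time $O(1+d)$. Each execution of (2b) uses a different
neighbor of $x$, so there are at most $d$ of them. The traversed subtrees hang
off the path of $x$ at different vertices, so they are pairwise disjoint. We
have seen that they consist of neighbors of $x$. Hence all the traversals
together take time $O(1+d)$. Finally, each vertex has a constant number of
fields, initialized when it arrives; one of them can hold the link for the stack
used in the traversals.
\end{proof}

Theorems \ref{thm:trans}, \ref{thm:unique} and \ref{thm:algo} prove item (1) of
the Main Theorem. We now turn to the lower bound.

\begin{lemma}\label{forced}
If the vertices received so far form a transitive tournament, then any on-line
algorithm for transitive reorientation has kept all its edges or reversed all of
them.
\end{lemma}
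\begin{proof}
Let the tournament be $c_1,\dots,c_n$, with $c_j\imp c_k$ for $j<k$. Continue
the input with vertices $z,y_2,\dots,y_n$, the only new edges being $c_1\imp z$
and $y_k\imp c_l$ for $k\le l\le n$. This ograph is transitive. By Property
\ref{basic}(2), applied to the input and to the output, the two edges of an
induced path on three vertices are both kept or both reversed. For $j<k$ the
paths $c_jc_ky_k$, $y_kc_kc_1$ and $c_kc_1z$ are induced. So $c_jc_k$ is
reversed if and only if $c_1z$ is.
\end{proof}

\begin{theorem}
For $n\ge2$, a deterministic on-line algorithm for transitive reorientation has
at least $n!/2$ possible memory states after $n$ vertices.
\end{theorem}
\begin{proof}
By Lemma \ref{forced}, among the $n!$ transitive tournaments on
$\{0,\dots,n-1\}$ there are at least $n!/2$ which are all kept or all reversed.
Suppose they are kept, the other case being symmetric, and suppose that two of
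them, $T$ and $T'$, lead to the same state.

Let $I$ be an initial segment of the linear order $T$. Present a vertex $x$
whose in-neighbors are the elements of $I$ and whose out-neighbors are all the
other vertices. After $T$ this produces a transitive tournament, so by Lemma
\ref{forced} all the new edges are kept. After $T'$ it produces a tournament,
which is a legal input, and the algorithm gives the same answer. As the output
is transitive, $I$ is an initial segment of $T'$. This holds for every $I$, so
$T=T'$.
\end{proof}

Since $\log_2(n!/2)=n\log_2 n-O(n)$, item (2) follows.

\section{Avoiding recursion}\label{sec:formula}

The cells are defined by a recursion of unbounded depth. To prove item (3) we
replace them by sets with an explicit definition. We first cut the ograph into
pieces by contracting suitable modules. In each piece we find a transitive part
$L$, and destroy by a local rule the cyclic triangles meeting $L$. The remaining
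cyclic triangles are then removed by a lexicographic comparison.

\begin{definition}
For $p\in V$ let $K(p)$ be the set of all $a\ge p$ in $V$ such that no $w<p$
separates $a$ and $p$. If $a\in K(p)$ we say that $p$ is an \emph{ancestor} of
$a$.
\end{definition}

This notion does not refer to the tree of Section \ref{sec:sort}. The following
facts are immediate:
\begin{itemize}
\item $p\in K(p)$ and $K(\min V)=V$;
\item if $p\le q$ and $K(p)\cap K(q)\ne\emptyset$, then $K(q)\subseteq K(p)$;
\item if $A$ is nonempty and homogeneous, then $A\subseteq K(\min A)$.
\end{itemize}

\begin{definition}
For $x\in V$ let $H(x)$ be the intersection of all the sets $\Delta(uv)$ such
that $u,v<x$ and $x\in\Delta(uv)$, with $H(x)=V$ if there are none. A
\emph{substitute} for $x$ is an ancestor $y<x$ of $x$ such that $y\in H(x)$ and
every $w<x$ which separates $x$ and $y$ belongs to $H(x)$. We say that $x$ is
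\emph{rigid} if it has no substitute.
\end{definition}

In particular $\min V$ is rigid. The set $H(x)$ is a module by Lemma
\ref{delta}. It contains $K(x)$, because membership in $\Delta(uv)$ depends only
on the signs with respect to $u$ and $v$.

\begin{lemma}\label{rigid}
If $x$ is rigid, then $K(x)$ is a module.
\end{lemma}
\begin{proof}
Suppose that $a,a'\in K(x)$ and $b\notin K(x)$, with $b\mid a$ and $b-a'$. Since
$b$ separates $a$ and $a'$, we have $b\ge x$. Thus some $w_0<x$ separates $b$
from $x$, and hence from $a$. As $H(x)$ is a module containing $a$ and $a'$, it
contains $b$. Lemma \ref{homog} gives a homogeneous $A$ with
$a,b\in A\subseteq H(x)$. Then $w_0\in A$, so $y=\min A$ is smaller than $x$.

Now $y\in H(x)$, and $y$ is an ancestor of $x$ because $a\in K(y)\cap K(x)$. If
$w<x$ separates $x$ and $y$, then it separates $a$ and $y$, so
$w\in A\subseteq H(x)$. Hence $y$ is a substitute for $x$, a contradiction.
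\end{proof}

\begin{definition}
Let $r$ be rigid.
\begin{itemize}
\item $L_r$ is the set of vertices whose greatest rigid ancestor is $r$.
\item $Q_r$ is the set of all $x\in K(r)$ having no rigid ancestor $q$ with
  $r<q<x$.
\item For $a\in K(r)$, $a^r$ is the least rigid ancestor of $a$ greater than $r$
  if there is one, and $a^r=a$ otherwise.
\end{itemize}
\end{definition}

We have $L_r\subseteq Q_r$, and $a\mapsto a^r$ maps $K(r)$ onto $Q_r$. The fiber
over $x\in L_r$ is $\{x\}$. Each $q\in Q_r\setminus L_r$ is rigid, and the fiber
over it is $K(q)$. So the fibers are disjoint modules by Lemma \ref{rigid}.
Consequently, if $a^r\ne b^r$ then
\begin{equation}\label{eq:quot}
a-b\quad\text{if and only if}\quad a^r-b^r.
\end{equation}
Until the end of the proof of Lemma \ref{piece} we fix a rigid $r$, and write
$L$ and $Q$ for $L_r$ and $Q_r$.

\begin{property}\label{inL}
Let $y<x$ be an ancestor of $x\in Q$. If $y$ separates two elements of $K(r)$,
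then $y\in L$.
\end{property}
\begin{proof}
We have $y\ge r$, and therefore $y\in K(r)$. A rigid ancestor of $y$ is a rigid
ancestor of $x$ smaller than $x$, so it is at most $r$.
\end{proof}

\begin{definition}
A \emph{witness} for an edge $a\imp b$ of $V$ is a vertex $z\in L\cap\Delta(ab)$
such that $L\cap\Delta(za)=\emptyset$. Let $\new$ be the reorientation of
$(V,\imp)$ which reverses exactly the edges having a witness.
\end{definition}

The next lemma is the reason for the definition of a substitute. It shows that
within $K(r)$ we never have to wait for a witness.

\begin{lemma}\label{bounded}
Let $a,b\in K(r)$ with $a\imp b$.
\begin{enumerate}
\item If $L\cap\Delta(ab)$ is nonempty, its least element is smaller than
  $\max(a,b)$.
\item If $a\imp b$ has a witness, its least witness is smaller than $\max(a,b)$.
\end{enumerate}
Moreover $\imp$ is transitive on $L$.
\end{lemma}
\begin{proof}
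Let $z\in L\cap\Delta(ab)$ with $z>\max(a,b)$. Then $z\ne r$, so $z$ has a
substitute $y<z$. We have $y\in H(z)\subseteq\Delta(ab)$. In particular $y$
separates $a$ and $b$, and $y\in L$ by Property \ref{inL}. This proves (1).

For (2) it suffices to show that if $z$ is a witness then so is $y$. If $y$ is
not, then (1), applied to $y\imp a$, gives $w\in L$ with $a\imp w\imp y$ and
$w<\max(y,a)<z$. Since $a\imp w$, we have $w\notin\Delta(ab)$, and so
$w\notin H(z)$. Hence $w$ does not separate $y$ and $z$, which gives $w\imp z$.
But then $w\in L\cap\Delta(za)$, and $z$ is not a witness.

Finally, if $L$ contained a cyclic triangle, we could take one with the smallest
possible maximum and contradict (1). A pseudo-transitive relation without cyclic
triangles is transitive.
\end{proof}

\begin{lemma}\label{clear}
The reorientation $\new$ is pseudo-transitive. Each of its cyclic triangles is a
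cyclic triangle of $\imp$ and is disjoint from $L$.
\end{lemma}
\begin{proof}
Suppose $a\mid a'$ and $a-b-a'$. By Property \ref{basic}(2) we have
$\Delta(ab)=\Delta(a'b)$, and $\Delta(za)=\Delta(za')$ for every $z$ in this
set. Also, $b$ is the tail of both edges or the head of both. So the two edges
have the same witnesses. Thus $\new$ keeps both or reverses both, and this
proves pseudo-transitivity.

For $a\in V$ let
\[
U(a)=\{x\in L\mid \exists y\in L\,(a\impe y\impe x)\}.
\]
Since $\imp$ is transitive on $L$, the set $U(a)$ is upward closed in $L$. Fix
an edge $a\imp b$.
\begin{enumerate}[a.]
\item \emph{If the edge is kept, then $U(b)\subseteq U(a)$.} It suffices to show
  that each $z\in L$ with $b\impe z$ is in $U(a)$. This is clear if $a\imp z$.
  Otherwise $a\imp b\imp z$ and $z\imp a$, so $z\in\Delta(ab)$. As $z$ is not a
  witness, there is $w\in L$ with $a\imp w\imp z$. Hence $z\in U(a)$.
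\item \emph{If the edge is reversed, then $U(a)\subsetneq U(b)$.} Let $z$ be a
  witness. Then $z\in U(b)$. On the other hand $z\notin U(a)$, because $z\imp a$
  and $L\cap\Delta(za)=\emptyset$. Now let $y\in L$ with $a\impe y$. From
  $z\imp a\impe y$ we get $z-y$, and $y\imp z$ would put $z$ in $U(a)$. So
  $z\imp y$ and $y\in U(b)$.
\end{enumerate}
Thus $u\new v$ implies $U(u)\supseteq U(v)$, with strict inclusion if the edge
was reversed. On a cyclic triangle of $\new$ the set $U$ is therefore constant,
and no edge was reversed.

Suppose that such a triangle has an edge $x\imp b$ with $x\in L$. Then
$x\in U(x)=U(b)$, so $b\impe y\impe x$ for some $y\in L$. Since
$y\in U(b)=U(x)$, transitivity on $L$ gives $x\impe y$, whence $y=x$. This means
$b\impe x$, a contradiction.
\end{proof}

\begin{definition}
Let $s'_w$ denote signs with respect to $\new$. For $a,b\in Q$ let $a\lhd_r b$
if $a-b$ and $s'_w(a)<s'_w(b)$ for the least $w\in Q$ with
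$s'_w(a)\ne s'_w(b)$.
\end{definition}

If $a-b$ then such a $w$ exists and is at most $\min(a,b)$. So $\lhd_r$ is a
reorientation of the ograph induced on $Q$.

\begin{lemma}\label{piece}
The relation $\lhd_r$ is transitive.
\end{lemma}
\begin{proof}
We first claim that if $a,a',b\in Q$, $a\mid a'$ and $a-b-a'$, then there is no
$c\in Q$ forming a cyclic triangle of $\new$ with $a$ and $b$. Suppose there is
one, and let $H$ be the set $\Delta(bc)$ computed in $(V,\new)$. By Property
\ref{basic}(2) and Lemma \ref{delta}, both applied to $\new$, the set $H$
contains $a$ and $a'$ and is a module. By Lemma \ref{homog}, applied to $\imp$,
there is a homogeneous $A$ with $a,a'\in A\subseteq H$. The vertex $p=\min A$ is
an ancestor of both $a$ and $a'$, and is smaller than at least one of them. The
triangle $pbc$ is cyclic for $\new$, hence for $\imp$ by Lemma \ref{clear}. So
$p$ separates $b$ and $c$, and $p\in L$ by Property \ref{inL}. This contradicts
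Lemma \ref{clear}, and the claim is proved.

Now let $a\lhd_r b\lhd_r a'$. The sequences of signs $(s'_w(\cdot))_{w\in Q}$ of
$a$, $b$ and $a'$ are strictly increasing in the lexicographic order, so it is
enough to exclude $a\mid a'$. In that case, by the claim, neither $ab$ nor $a'b$
lies in a cyclic triangle of $(Q,\new)$. By Property \ref{basic}(1), applied to
$(Q,\new)$, the relations $\lhd_r$ and $\new$ agree on these two edges. Then
$a\new b\new a'$, against the pseudo-transitivity of $\new$.
\end{proof}

It remains to put the pieces together. If $a\ne b$ and $r$ is a rigid common
ancestor of $a$ and $b$, then $a^r\ne b^r$ holds exactly when $r$ is the
greatest one. Together with \eqref{eq:quot}, this shows that the following
relation is a reorientation of $\imp$.

\begin{definition}
For distinct $a,b\in V$ let $a\lhd b$ if $a^r\lhd_r b^r$, where $r$ is the
greatest rigid common ancestor of $a$ and $b$.
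\end{definition}

\begin{theorem}\label{thm:formula}
The reorientation $\lhd$ is transitive. It is defined by a first-order formula
$\chi(a,b)$ in the language $\{\imp,<\}$, which does not depend on the ograph
and has all quantifiers bounded by $\max(a,b)$.
\end{theorem}
\begin{proof}
Let $a\lhd b\lhd c$, and let $r$ be the greatest rigid common ancestor of the
three vertices. Then $a^r$, $b^r$ and $c^r$ are not all equal. Whenever two of
them are different, $r$ is the greatest rigid common ancestor of the
corresponding pair. So we have $a^r=b^r$ or $a^r\lhd_r b^r$, and also $b^r=c^r$
or $b^r\lhd_r c^r$, with at most one equality. Lemma \ref{piece} gives
$a^r\lhd_r c^r$, and hence $a\lhd c$.

For the second statement let $n=\max(a,b)$. The relations `$p$ is an ancestor of
$x$', `$y$ is a substitute for $x$', `$r$ is rigid', $x\in L_r$, $x\in Q_r$ and
$x^r=y$ have first-order definitions which quantify only over vertices not
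exceeding their largest argument. By Lemma \ref{bounded}, an edge $u\imp v$ with
$u,v\in K(r)$ and $u,v\le n$ is reversed by $\new$ if and only if
\[
\exists z\le n\,\bigl(z\in L_r\cap\Delta(uv)\ \land\
\neg\exists w\le n\ (w\in L_r\cap\Delta(zu))\bigr).
\]
Finally, $a^r\lhd_r b^r$ is decided by a vertex $w\le\min(a^r,b^r)\le n$.
Substituting these definitions into one another gives $\chi$.
\end{proof}

This proves item (3). On the cyclic triangle of Example \ref{ex:triangle} one
finds $2\lhd1\lhd0$, whereas $1\prec0\prec2$.

\begin{remark}\label{rem:parity}
A standard reduction shows that the given orientation is essential here. For
bits $w_1,\dots,w_n$, consider the graph on $\{0,\dots,n\}\times\{0,1\}$ in
which $(0,0)$ is joined to $(0,1)$ and each $(i-1,j)$ is joined to
$(i,j+w_i \bmod 2)$. This is a path, and the distance between $(0,0)$ and
$(n,0)$ is $n$ or $n+1$ according as $\sum w_i$ is even or odd. In a
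pseudo-transitive orientation of a path, sources and sinks alternate, so any
such orientation reveals the parity of $\sum w_i$. Parity has no circuits of
constant depth and polynomial size \cite{Ajtai,FSS}. Hence neither does the
problem of orienting comparability graphs.
\end{remark}

\section{Avoiding exponentiation}\label{sec:weak}

All the sets used in Sections \ref{sec:prelim} and \ref{sec:formula} have
explicit first-order definitions, with one exception: the connected component in
the proof of Lemma \ref{homog}. Its definition quantifies over paths, and coding
paths requires exponentiation. We get around this by reading the component off
the reorientation already built.

\begin{theorem}
$\bca$ proves that if $(V,\imp)$ is a pseudo-transitive ograph with
$V\subseteq\nat$, then $\chi$ defines a transitive reorientation of $\imp$.
\end{theorem}
\begin{proof}
The relation $\lhd$ defined by $\chi$ exists by bounded comprehension. We show
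by bounded induction on $n$ that it is a transitive reorientation on
$W=V\cap\{0,\dots,n\}$. We may assume that $n\in V$ and that the statement holds
for $W\setminus\{n\}$. Carry out Sections \ref{sec:prelim} and \ref{sec:formula}
in the ograph induced on $W$. All the definitions become bounded formulas. Apart
from Lemma \ref{homog}, the proofs use only first-order logic and the existence
of least and greatest elements in nonempty subsets of $W$, which is available.
So we just need to prove Lemma \ref{homog} for $W$.

Let $H$ be a module of $W$ and let $a\in H$. By the induction hypothesis $\lhd$
is a strict partial order on $P=H\setminus\{n\}$, in which comparability is
adjacency. The words `below', `above' and `minimal' will refer to this order.
Every nonempty $S\subseteq P$ has a minimal element, as one sees by induction on
$k$ for $S\cap\{0,\dots,k\}$.

Call $m\in P$ a \emph{cut} if each element of $P$ below $m$ is below each
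element of $P$ which is not below $m$. Call two elements of $P$ equivalent if
they are below the same cuts. This equivalence relation has a bounded
definition, and of any two distinct classes one lies entirely below the other.
Say that a set is \emph{decomposable} if it is the disjoint union of two
nonempty sets, each element of the first being adjacent to each element of the
second.

We claim that no class $C$ is decomposable. Suppose that $C_1,C_2$ is a
decomposition, where $C_1$ contains a minimal element of $C$. Let $Y$ be the set
of the elements of $C_1$ which are below all of $C_2$. It contains that minimal
element. Each element of $C_1\setminus Y$ is above some element of $C_2$, so $Y$
lies entirely below $C\setminus Y$. Let $m$ be minimal in $C\setminus Y$. The
elements of $P$ below $m$ are those of $Y$ and those of the classes below $C$.
They are below all the other elements of $P$, so $m$ is a cut. Hence $m$ is not
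equivalent to the elements of $Y$, a contradiction.

If $n\in H$, merge $\{n\}$ with all the classes containing a vertex not adjacent
to $n$. The resulting set is not decomposable: in a decomposition each of those
classes would lie on one side, necessarily the side of $n$. In all cases we have
partitioned $H$, by a bounded formula, into sets which are not decomposable, and
vertices in different parts are adjacent.

Let $A$ be the part containing $a$. It contains every $a'\in H$ with $a'\mid a$.
A vertex $w\notin A$ is adjacent to all or to none of $A$. If $w$ separated two
elements of $A$, then by pseudo-transitivity its in-neighbors and its
out-neighbors in $A$ would form a decomposition of $A$. So $A$ is homogeneous,
as required.
\end{proof}

This proves item (4) and completes the proof of the Main Theorem.

\end{document}
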